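\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfalpha}{\boldsymbol\alpha}
\newcommand{\bfbeta}{\boldsymbol\beta}
\newcommand{\bfkappa}{\boldsymbol\kappa}
\newcommand{\bflambda}{\boldsymbol\lambda}
\newcommand{\bfmu}{\boldsymbol\mu}
\newcommand{\bfphi}{\boldsymbol\varphi}
\newcommand{\bfpsi}{\boldsymbol\psi}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}
\title{A short proof of the generalized Schur-Horn theorem for frame completions}
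\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fickus, Marks and Poteet extended the Schur-Horn theorem by determining which spectra can be reached from a positive semidefinite matrix by adding outer products of vectors of prescribed lengths.
We give a short, self-contained proof of their theorem.
A single formula, which does not involve the lengths, gives a chain of interlacing spectra from the initial spectrum to the final one.
The inequalities of the theorem say exactly that the vectors realizing this chain can be rotated to have the prescribed lengths.
We also give a short proof of their second theorem, on the optimal completion, by expressing that completion in terms of a greatest convex minorant.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\bbF$ denote $\bbR$ or $\bbC$.
Throughout, the spectrum of a self-adjoint matrix is listed in nonincreasing order, with multiplicity.
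For nonincreasing $\bfx,\bfy\in\bbR^M$, we say $\bfy$ \textit{majorizes} $\bfx$, and write $\bfx\preceq\bfy$, when $\sum_{m=1}^{j}x_m\leq\sum_{m=1}^{j}y_m$ for every $j$, with equality for $j=M$.
According to the Schur-Horn theorem~\cite{Horn54,Schur23}, this is precisely the condition for $\bfx$ to be the diagonal of a self-adjoint matrix with spectrum $\bfy$.
Applied to Gram matrices, the theorem determines the possible spectra of the \textit{frame operator} $\sum_{n=1}^{N}\bfphi_n^{}\bfphi_n^*$ of vectors $\set{\bfphi_n}_{n=1}^{N}$ in $\bbF^M$ whose lengths are prescribed~\cite{AntezanaMRS07}.

In the \textit{frame completion problem}~\cite{FengWW06,MasseyR08}, some vectors with frame operator $\bfA$ are already in place, and only the additional ones may be chosen.
We use the terminology of Fickus, Marks and Poteet~\cite{FickusMP16}.

\begin{definition}
Let $\bfalpha=\set{\alpha_m}_{m=1}^{M}$ and $\bfmu=\set{\mu_n}_{n=1}^{N}$ be nonnegative and nonincreasing.
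An \textit{$(\bfalpha,\bfmu)$-completion} is the spectrum of a matrix $\bfA+\sum_{n=1}^{N}\bfphi_n^{}\bfphi_n^*$, where $\bfA\in\bbF^{M\times M}$ is self-adjoint with spectrum $\bfalpha$ and each $\bfphi_n\in\bbF^M$ satisfies $\norm{\bfphi_n}^2=\mu_n$.
\end{definition}

The main theorem of~\cite{FickusMP16} describes all of these spectra.
In it, $x^+:=\max\set{x,0}$ and empty sums are zero.

\begin{theorem}[\cite{FickusMP16}]
\label{theorem.completions}
Let $\bfalpha=\set{\alpha_m}_{m=1}^{M}$, $\bflambda=\set{\lambda_m}_{m=1}^{M}$ and $\bfmu=\set{\mu_n}_{n=1}^{N}$ be nonnegative and nonincreasing.
Then $\bflambda$ is an $(\bfalpha,\bfmu)$-completion if and only if $\lambda_m\geq\alpha_m$ for every $m$ and
\begin{equation}
\label{equation.conditions}
\sum_{m=1}^{M}(\lambda_m-\alpha_m)=\sum_{n=1}^{N}\mu_n,
\qquad
\sum_{m=j}^{M}(\lambda_m-\alpha_{m-j+1})^+\leq\sum_{n=j}^{N}\mu_n,\quad\forall j=1,\dotsc,M.
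\end{equation}
\end{theorem}

Taking $\bfalpha=\mathbf{0}$ recovers the Schur-Horn theorem.
The hard part of Theorem~\ref{theorem.completions} is sufficiency.
In~\cite{FickusMP16} it is proved by removing one vector at a time: each intermediate spectrum has to interlace the previous one, have exactly the right trace, and satisfy~\eqref{equation.conditions} again.
This takes three lemmas, including a long case analysis, together with a construction theorem from~\cite{CahillFMPS13}.
A longer version of that argument is given in~\cite{Poteet12}, and we know of no other proof.

In Section~2 we avoid this induction by ignoring $\bfmu$ when choosing the intermediate spectra.
After $P$ vectors have been added, the $m$th eigenvalue is at most $\min\set{\lambda_m,\alpha_{m-P}}$.
These upper bounds themselves interlace, so a single sequence of vectors attains all of them.
Its lengths are usually wrong, but~\eqref{equation.conditions} is exactly what is needed to correct them by plane rotations.
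The proof uses two classical lemmas, and we prove both.

In Section~3 we turn to the other theorem of~\cite{FickusMP16}, which computes the best completion.

\begin{theorem}[\cite{FickusMP16}]
\label{theorem.optimal}
Let $\bfalpha=\set{\alpha_m}_{m=1}^{M}$ and $\bfmu=\set{\mu_n}_{n=1}^{N}$ be nonnegative and nonincreasing, with $M\leq N$.
For $k=M,\dotsc,1$ in turn, there is a largest real number $t=\beta_k$ such that
\begin{equation}
\label{equation.recursion}
\sum_{m=j}^{k}(t-\alpha_{m-j+1})^++\sum_{m=k+1}^{M}(\beta_m-\alpha_{m-j+1})^+\leq\sum_{n=j}^{N}\mu_n,\quad\forall j=1,\dotsc,k.
\end{equation}
The resulting sequence $\bfbeta=\set{\beta_m}_{m=1}^{M}$ is an $(\bfalpha,\bfmu)$-completion, and $\bfbeta\preceq\bflambda$ for every $(\bfalpha,\bfmu)$-completion $\bflambda$.
\end{theorem}

Our proof yields a nonrecursive formula for $\bfbeta$: its tail sums $\sum_{m=k}^{M}\beta_m$ form the greatest convex minorant of the explicit sequence~\eqref{equation.c} below.
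In this form, minimality is nearly immediate.

We close the introduction by relating these arguments to earlier work.
Our proof of necessity in Theorem~\ref{theorem.completions} is in substance that of~\cite{FickusMP16}, and the minima $\min\set{\lambda_m,\alpha_{m-P}}$ already occur there, inside the definition of the ``chopped spectra.''
Chains of interlacing spectra are the \textit{eigensteps} of~\cite{CahillFMPS13}, and are known to be real-valued analogues of semistandard tableaux~\cite{HagaP15,KingS25}.
Under this analogy, our chain is the most dominant filling of a skew Young diagram, in which the $P$th box of each column receives the label $P$; see~\cite[Proposition~3.1]{McNamara08} and its proof.
The idea of first choosing the added operator, and only then arranging the lengths by the Schur-Horn theorem, is used in~\cite{MasseyR08,MasseyRS14}.
Our contribution to Theorem~\ref{theorem.completions} is to notice that these two ideas together prove it.
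As for Theorem~\ref{theorem.optimal}, the optimal completion was first computed by Massey, Ruiz and Stojanoff~\cite{MasseyRS14}, by a different algorithm that comes from studying minimizers of convex potentials.
Greatest convex minorants are a standard tool in order-restricted optimization~\cite{BarlowBBB72}, though we have not seen the formula of Section~3 elsewhere.

\section{Taking the largest possible steps: Proving Theorem~\ref{theorem.completions}}

Appending zeros to $\bfmu$ changes neither the set of completions nor~\eqref{equation.conditions}, so we assume $N\geq M$.
For $\bfx,\bfy\in\bbR^M$, we say $\bfy$ \textit{interlaces over} $\bfx$ when
\begin{equation*}
y_1\geq x_1\geq y_2\geq x_2\geq\dotsb\geq y_M\geq x_M.
\end{equation*}
Beyond basic linear algebra, we quote only the following textbook fact~\cite[Section~4.3]{HornJ13}: if $\bfA$ is self-adjoint, the spectrum of $\bfA+\bfpsi\bfpsi^*$ interlaces over that of $\bfA$.

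Set $\alpha_m:=\infty$ for $m\leq0$, and for each $P=0,\dotsc,N$ define $\bfkappa_P=\set{\kappa_{P;m}}_{m=1}^{M}$ by
\begin{equation}
\label{equation.kappa}
\kappa_{P;m}:=\min\set{\lambda_m,\alpha_{m-P}}.
\end{equation}
The left-hand side of the inequality in~\eqref{equation.conditions} with $j=P+1$ is then $\sum_{m=1}^{M}(\lambda_m-\kappa_{P;m})$.
Subtracting this inequality from the equality in~\eqref{equation.conditions}, we see that~\eqref{equation.conditions} is equivalent to
\begin{equation}
\label{equation.restated}
\sum_{n=1}^{P}\mu_n\leq\sum_{m=1}^{M}(\kappa_{P;m}-\alpha_m),\quad\forall P=0,\dotsc,N,\quad\text{with equality for }P=N.
\end{equation}
Here $\bfkappa_P=\bflambda$ whenever $P\geq M$, so the case $P=N$ is the equality in~\eqref{equation.conditions}, and the cases $M\leq P<N$ follow from it.

\begin{proof}[Proof of the ($\Rightarrow$) direction of Theorem~\ref{theorem.completions}]
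Let $\bfA$ and $\set{\bfphi_n}_{n=1}^{N}$ realize the completion $\bflambda$, and let $\set{\lambda_{P;m}}_{m=1}^{M}$ be the spectrum of $\bfA+\sum_{n=1}^{P}\bfphi_n^{}\bfphi_n^*$.
Repeated interlacing gives $\alpha_m\leq\lambda_{P;m}\leq\lambda_m$ and $\lambda_{P;m}\leq\alpha_{m-P}$.
Hence $\lambda_{P;m}\leq\kappa_{P;m}$, with equality when $P=N$.
Taking traces gives $\sum_{n=1}^{P}\mu_n=\sum_{m=1}^{M}(\lambda_{P;m}-\alpha_m)$, and~\eqref{equation.restated} follows.
\end{proof}

For the other direction we need two classical lemmas.
The first is the converse of interlacing~\cite[Section~4.3]{HornJ13}.

\begin{lemma}
\label{lemma.interlacing}
If $\bfA\in\bbF^{M\times M}$ is self-adjoint with spectrum $\bfx$, and $\bfy$ interlaces over $\bfx$, then $\bfA+\bfpsi\bfpsi^*$ has spectrum $\bfy$ for some $\bfpsi\in\bbF^M$.
\end{lemma}

\begin{proof}
We may take $\bfA=\operatorname{diag}(\bfx)$.
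Suppose first that all the interlacing inequalities are strict, and let
\begin{equation*}
w_m:=-\frac{\prod_{l=1}^{M}(x_m-y_l)}{\prod_{l\neq m}(x_m-x_l)}.
\end{equation*}
The numerator has $m$ negative factors and the denominator has $m-1$, so $w_m>0$.
If $\bfpsi$ has entries $\sqrt{w_m}$, then
\begin{equation*}
\det(t\bfI-\bfA-\bfpsi\bfpsi^*)=\prod_{l=1}^{M}(t-x_l)-\sum_{m=1}^{M}w_m\prod_{l\neq m}(t-x_l).
\end{equation*}
This monic polynomial of degree $M$ agrees with $\prod_{l=1}^{M}(t-y_l)$ at the $M$ distinct points $x_m$, so the two are equal.
In general, apply this to $x_m-2m\varepsilon$ and $y_m-(2m-1)\varepsilon$ with $\varepsilon>0$.
The resulting vectors have squared norm $\sum_{m=1}^{M}(y_m-x_m)+M\varepsilon$, so they have a limit point as $\varepsilon\to0$, and we take this as $\bfpsi$.
\end{proof}

The second is the frame form of Horn's theorem~\cite{AntezanaMRS07,Horn54}, with the usual proof by plane rotations; compare~\cite{ChanL83,DhillonHST05}.

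\begin{lemma}
\label{lemma.rotations}
Let $\set{\mu_n}_{n=1}^{N}$ be nonincreasing, and suppose $\set{\bfpsi_n}_{n=1}^{N}$ in $\bbF^M$ satisfies $\sum_{n=1}^{P}\mu_n\leq\sum_{n=1}^{P}\norm{\bfpsi_n}^2$ for all $P$, with equality for $P=N$.
Then there is $\set{\bfphi_n}_{n=1}^{N}$ in $\bbF^M$ with $\sum_{n=1}^{N}\bfphi_n^{}\bfphi_n^*=\sum_{n=1}^{N}\bfpsi_n^{}\bfpsi_n^*$ and $\norm{\bfphi_n}^2=\mu_n$ for all $n$.
\end{lemma}

\begin{proof}
The errors $e_n:=\norm{\bfpsi_n}^2-\mu_n$ have nonnegative partial sums and total zero.
If they are not all zero, let $k$ be the first index with $e_k<0$, and pick $j<k$ with $e_j>0$.
Replace $\bfpsi_j$ and $\bfpsi_k$ with
\begin{equation*}
(\cos\theta)\bfpsi_j+(\sin\theta)\bfpsi_k,\qquad-(\sin\theta)\bfpsi_j+(\cos\theta)\bfpsi_k.
\end{equation*}
This preserves $\bfpsi_j^{}\bfpsi_j^*+\bfpsi_k^{}\bfpsi_k^*$, and hence $e_j+e_k$.
At $\theta=\pi/2$ the two lengths have been exchanged, which makes $e_j$ negative since $\mu_k\leq\mu_j$.
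So there is a first $\theta>0$ at which $e_j$ or $e_k$ vanishes, and we stop there.
Now $e_1,\dotsc,e_{k-1}$ are still nonnegative, and the partial sums with $P\geq k$ are unchanged.
The hypothesis thus holds again with fewer nonzero errors, and we repeat until none remain.
\end{proof}

\begin{proof}[Proof of the ($\Leftarrow$) direction of Theorem~\ref{theorem.completions}]
Let $\bfA$ be any self-adjoint matrix with spectrum $\bfalpha$.
We have $\bfkappa_0=\bfalpha$, since $\lambda_m\geq\alpha_m$, and $\bfkappa_N=\bflambda$.
Moreover, $\bfkappa_P$ interlaces over $\bfkappa_{P-1}$, because
\begin{equation*}
\underbrace{\min\set{\lambda_m,\alpha_{m-P}}}_{\kappa_{P;m}}
\geq\underbrace{\min\set{\lambda_m,\alpha_{m-P+1}}}_{\kappa_{P-1;m}}
\geq\underbrace{\min\set{\lambda_{m+1},\alpha_{m-P+1}}}_{\kappa_{P;m+1}},
\end{equation*}
the last term being absent when $m=M$.
Applying Lemma~\ref{lemma.interlacing} $N$ times, we obtain $\set{\bfpsi_n}_{n=1}^{N}$ such that $\bfA+\sum_{n=1}^{P}\bfpsi_n^{}\bfpsi_n^*$ has spectrum $\bfkappa_P$ for every $P$.
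Taking traces gives $\sum_{n=1}^{P}\norm{\bfpsi_n}^2=\sum_{m=1}^{M}(\kappa_{P;m}-\alpha_m)$, so~\eqref{equation.restated} is precisely the hypothesis of Lemma~\ref{lemma.rotations}.
That lemma supplies vectors with $\norm{\bfphi_n}^2=\mu_n$ for which $\bfA+\sum_{n=1}^{N}\bfphi_n^{}\bfphi_n^*=\bfA+\sum_{n=1}^{N}\bfpsi_n^{}\bfpsi_n^*$, and this matrix has spectrum $\bflambda$.
\end{proof}

Note that the added operator $\sum_{n=1}^{N}\bfpsi_n^{}\bfpsi_n^*$ was chosen using only $\bfA$ and $\bflambda$.
One operator therefore serves for every admissible $\bfmu$, and the lengths enter only through at most $N-1$ rotations.

\section{Finding the optimal completion by convexity: Proving Theorem~\ref{theorem.optimal}}

For $\bfx\in\bbR^M$, $j=1,\dotsc,M$ and $k=j,\dotsc,M+1$, let
\begin{equation*}
\nu_j:=\sum_{n=j}^{N}\mu_n,
\qquad
F_j(\bfx):=\sum_{m=j}^{M}(x_m-\alpha_{m-j+1})^+,
\qquad
L_{j,k}(\bfx):=\sum_{m=k}^{M}(x_m-\alpha_{m-j+1}).
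\end{equation*}
Clearly $L_{j,k}(\bfx)\leq F_j(\bfx)$, so by Theorem~\ref{theorem.completions} every completion $\bflambda$ satisfies $L_{j,k}(\bflambda)\leq\nu_j$.
In other words, its tail sums satisfy $\sum_{m=k}^{M}\lambda_m\leq c_k$, where $c_{M+1}:=0$ and
\begin{equation}
\label{equation.c}
c_k:=\min_{1\leq j\leq k}\Biggl\{\nu_j+\sum_{m=k}^{M}\alpha_{m-j+1}\Biggr\},\quad k=1,\dotsc,M.
\end{equation}
These tail sums are also convex in $k$, as $\bflambda$ is nonincreasing.
This suggests considering the greatest convex sequence $\set{T_k}_{k=1}^{M+1}$ with $T_k\leq c_k$ for all $k$, which exists since a pointwise supremum of convex sequences is convex.
Define the nonincreasing sequence $\bfb=\set{b_m}_{m=1}^{M}$ by $b_m:=T_m-T_{m+1}$.

We have $T_k=c_k$ whenever $k=1$, $k=M+1$ or $b_{k-1}>b_k$, since otherwise $T_k$ could be raised slightly without losing convexity.
In particular $T_k=\sum_{m=k}^{M}b_m$, and so~\eqref{equation.c} gives:
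\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
$L_{j,k}(\bfb)\leq\nu_j$ for all $j=1,\dotsc,M$ and $k=j,\dotsc,M+1$.
\item
If $k=1$, or if $2\leq k\leq M$ and $b_{k-1}>b_k$, then $L_{i,k}(\bfb)=\nu_i$ for some $i\leq k$.
\end{enumerate}

\begin{lemma}
\label{lemma.minorant}
The sequence $\bfb$ satisfies $F_j(\bfb)\leq\nu_j$ for all $j=1,\dotsc,M$, and is an $(\bfalpha,\bfmu)$-completion.
\end{lemma}

\begin{proof}
Fix $j$ and let $d_m:=b_m-\alpha_{m-j+1}$ for $m=j,\dotsc,M$.
It suffices to show that no positive $d_m$ precedes a negative one, for then $F_j(\bfb)=L_{j,k}(\bfb)$ for some $k$, and (a) applies.
Suppose instead that $d_p>0>d_q$ with $p<q$, and take $q-p$ minimal, so that $d_m=0$ for $p<m<q$.
Since $b_p>\alpha_{p-j+1}\geq\alpha_{q-j+1}>b_q$, there is $k$ with $p<k\leq q$ and $b_{k-1}>b_k$.
By (b), $L_{i,k}(\bfb)=\nu_i$ for some $i\leq k$.
As $\bfalpha$ is nonincreasing,
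\begin{align*}
L_{i,p}(\bfb)-\nu_i&=\sum_{m=p}^{k-1}(b_m-\alpha_{m-i+1})\geq\sum_{m=p}^{k-1}d_m=d_p>0&&\text{if }i\leq j,\\
L_{i,q+1}(\bfb)-\nu_i&=-\sum_{m=k}^{q}(b_m-\alpha_{m-i+1})\geq-\sum_{m=k}^{q}d_m=-d_q>0&&\text{if }i>j.
\end{align*}
Either case contradicts (a), so $F_j(\bfb)\leq\nu_j$.

Next, (b) with $k=1$ gives $\sum_{m=1}^{M}(b_m-\alpha_m)=\nu_1\geq F_1(\bfb)=\sum_{m=1}^{M}(b_m-\alpha_m)^+$, which forces $b_m\geq\alpha_m$ for all $m$.
Thus $\bfb$ meets all the conditions of Theorem~\ref{theorem.completions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.optimal}]
The tail sums of any completion $\bflambda$ form a convex minorant of $\set{c_k}_{k=1}^{M+1}$, so $\sum_{m=k}^{M}\lambda_m\leq T_k=\sum_{m=k}^{M}b_m$ for all $k$.
The completions $\bfb$ and $\bflambda$ have the same total, and hence $\bfb\preceq\bflambda$.

It remains to check that the recursion produces $\bfb$.
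Suppose $\beta_m=b_m$ for all $m>k$, and let $\bfx(t):=(t,\dotsc,t,b_{k+1},\dotsc,b_M)$.
Then~\eqref{equation.recursion} says that $F_j(\bfx(t))\leq\nu_j$ for all $j\leq k$.
This holds for $t=b_k$ by Lemma~\ref{lemma.minorant}, because $\bfx(b_k)\leq\bfb$ entrywise.
Now let $l\leq k$ be the first index with $b_l=b_k$.
By (b), $L_{i,l}(\bfb)=\nu_i$ for some $i\leq l$, and so for any $t>b_k$,
\begin{equation*}
F_i(\bfx(t))\geq L_{i,l}(\bfx(t))=\nu_i+(k-l+1)(t-b_k)>\nu_i.
\end{equation*}
Thus $\beta_k$ exists and equals $b_k$.
\end{proof}

The following example illustrates both proofs.

\begin{example}
Let $\bfalpha=(2,1,0)$ and $\bfmu=(3,1,1)$.
Then~\eqref{equation.c} gives $(c_1,c_2,c_3,c_4)=(8,5,3,0)$, whose greatest convex minorant is $(8,5,\tfrac52,0)$.
The optimal completion is therefore $\bfbeta=(3,\tfrac52,\tfrac52)$.
To realize it, take $\bflambda=\bfbeta$ in~\eqref{equation.kappa}:
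\begin{equation*}
\bfkappa_0=(2,1,0),\qquad\bfkappa_1=(3,2,1),\qquad\bfkappa_2=(3,\tfrac52,2),\qquad\bfkappa_3=(3,\tfrac52,\tfrac52).
\end{equation*}
The vectors given by Lemma~\ref{lemma.interlacing} have squared lengths $3$, $\tfrac32$ and $\tfrac12$, and one rotation of the last two changes these to $3$, $1$ and $1$.
\end{example}

Finally, the formula also speeds up the computation of $\bfbeta$.
Once the partial sums of $\bfalpha$ and $\bfmu$ are stored, each $c_k$ takes $O(M)$ operations.
The greatest convex minorant takes at most $O(M^2)$ more, even if each vertex is found by comparing all remaining slopes.
The total is $O(M^2+N)$, compared with the bound of $O(M^3+N)$ in~\cite{FickusMP16}.

\end{document}
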